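\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\len}{\mathrm{length}}

\newtheorem{MTh}{Main Theorem}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\def\pf{\noindent{\it Proof. }}
\def\qed{\hspace{2ex}\hfill$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE On K\"ahler Manifolds All of Whose\\[4pt] Geodesics Are Closed}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}

\noindent{\bf Abstract}:
Let $M$ be a compact K\"ahler manifold whose geodesics are all closed and of the same length, so that its oriented geodesics form a compact symplectic manifold $L(M)$. In complex dimension one, Zoll's spheres of revolution give an infinite-dimensional family of examples. We prove that they have no analogue in higher dimensions: if $\dim_{\mathbb C}M\ge 2$ and $M$ has one non-zero Killing field, then $M$ is a complex projective space with a Fubini--Study metric. We deduce this from a sharp upper bound for the Birkhoff width, and hence for the length of the shortest closed geodesic, of a K\"ahler metric on $\CP^n$. The bound holds as soon as a single projective line is a sphere of revolution or has pinched curvature, and for $n\ge2$ it is attained only by Fubini--Study metrics.

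\tableofcontents

\section{Introduction}

\subsection{Background}

A closed connected Riemannian manifold $M$ is called {\it Zoll} if its unit speed geodesics are all periodic with the same least period. The geodesic flow is then a free circle action on the unit sphere bundle $SM$, and the space of oriented geodesics $L(M)=SM/S^1$ is a compact symplectic manifold \cite{Be}. Alekseevsky, Guilfoyle and Klingenberg \cite{AGK} studied the invariant geometric structures on $L(M)$ for the homogeneous examples, which are the compact rank one symmetric spaces. The basic question of the subject is which other examples exist.

On spheres there are many. Zoll \cite{Z} found non-round spheres of revolution with this property, and such metrics depend on an odd function of one variable \cite[Chapter 4]{Be}. Examples on $S^2$ without symmetry were produced by Guillemin \cite{Gu} and by LeBrun and Mason \cite{LM}. On $\CP^n$ with $n\ge2$, the Fubini--Study metric is conjectured to be the only Zoll metric; see \cite{Gua} for a recent statement.

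Tsukamoto \cite{Ts} proved the infinitesimal version of this conjecture, and Kiyohara \cite{Ki} studied one-parameter deformations. The global results known to us assume much more than periodicity. Li and Song \cite{LS} treat metrics with an entire Grauert tube. The recent preprint \cite{OAI} on the Blaschke conjecture treats metrics whose injectivity radius equals their diameter. Liu and Xu \cite{LX} use the periodicity of the geodesic flow to treat K\"ahler metrics with the Laplace spectrum of $\CP^n$. Each of these three hypotheses already excludes the non-round Zoll metrics on $S^2=\CP^1$. Our concern is with hypotheses that these metrics satisfy, so that rigidity has to come from the dimension.

Zoll metrics are also the local maximizers in the systolic problem for closed geodesics \cite{APB,AB}. Abbondandolo, Bramham, Hryniewicz and Salom\~ao proved that the shortest closed geodesic of a two-sphere satisfies $\ell_{\min}^2\le\pi\,\mathrm{Area}$ when the curvature is sufficiently pinched \cite{ABHS1}, and for spheres of revolution \cite{ABHS2}. In both cases equality holds exactly for Zoll metrics. The inequality fails for metrics near the Calabi--Croke sphere, the double of a flat equilateral triangle.

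\subsection{Main results}

All metrics are smooth. By a {\it Fubini--Study metric} we mean a K\"ahler metric on $\CP^n$ of constant holomorphic sectional curvature. Such a metric differs from the standard one by a constant factor and a projective transformation.

\begin{MTh}\label{MT1}
Let $M$ be a K\"ahler Zoll manifold of complex dimension $n\ge2$. If $M$ has a non-zero Killing field, then it is holomorphically isometric to $\CP^n$ with a Fubini--Study metric.
\end{MTh}

Nothing is assumed about the curvature, the complex structure or the distance to the model. The symmetry may be a single circle, with an orbit space of dimension $2n-1$.

The proof uses an inequality for metrics which need not be Zoll. Let $g$ be a K\"ahler metric on $\CP^n$. All projective lines have the same area $a(g)$, and $\Vol(g)=a(g)^n/n!$. Let $w(g)$ be the Birkhoff width, that is, the min-max length of one-parameter families of loops sweeping out a non-zero element of $\pi_2(\CP^n)$. It is the length of a closed geodesic.

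\begin{Def}
A Riemannian two-sphere is {\em admissible} if it has a non-zero Killing field, or if its Gauss curvature satisfies
\begin{equation}\label{pinch}
\min K>\frac{4+\sqrt7}{8}\,\max K .
\end{equation}
\end{Def}

\begin{MTh}\label{MT2}
Let $g$ be a K\"ahler metric on $\CP^n$, $n\ge2$. Suppose that at least one projective line is admissible in the induced metric, as is the case whenever $g$ has a non-zero Killing field. Then
\[
w(g)^2\le\pi\,a(g),
\]
and equality holds if and only if $g$ is a Fubini--Study metric. In particular, if $g$ is not a Fubini--Study metric, it has a closed geodesic of length less than $\sqrt{\pi}\,(n!\,\Vol(g))^{1/2n}$.
\end{MTh}

Zoll metrics satisfy $w^2=\pi a$. This leads to rigidity statements which need no continuous symmetry.

\begin{MTh}\label{MT3}
A K\"ahler Zoll metric $g$ on $\CP^n$ is a Fubini--Study metric in each of the following cases.
\begin{enumerate}
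\item[i)] $n\ge2$ and one projective line is admissible.
\item[ii)] There is a closed totally geodesic complex submanifold of dimension $k$ with $0<k<n$. This holds if $n\ge2$ and $g$ has a holomorphic isometry of order two.
\item[iii)] $n\ge1$ and the function $L(\CP^n)\to\R/a(g)\Z$, which assigns to a geodesic the symplectic area of a disc bounding it, is constant.
\end{enumerate}
\end{MTh}

Table \ref{tab} compares these results with the case of the two-sphere. We do not prove the full conjecture. Our arguments say nothing about non-K\"ahler metrics, and they leave open the K\"ahler metrics with finite isometry group that satisfy none of i), ii), iii). We also do not know whether the hypothesis on a line can be removed from Main Theorem \ref{MT2}.

\begin{table}[ht]
\centering
\caption{K\"ahler Zoll Metrics on $\CP^n$}\label{tab}
\medskip
\begin{tabular}{|l||c|c|}
\hline
Additional hypothesis & $n=1$ & $n\ge2$\\ \hline\hline
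a Killing field & infinite-dimensional family & Fubini--Study\\ \hline
a line satisfying (\ref{pinch}) & infinite-dimensional family & Fubini--Study\\ \hline
a holomorphic involution & infinite-dimensional family & Fubini--Study\\ \hline
constant enclosed area & round & Fubini--Study\\ \hline
none & infinite-dimensional family & open\\ \hline
\end{tabular}
\end{table}

\subsection{Outline of paper}

The width of $\CP^n$ is at most the width of any line, and the width of an admissible line is at most $\sqrt{\pi a}$. If equality holds throughout, the line is a totally geodesic Zoll sphere whose geodesics cannot be shortened in normal directions. The degree of the normal bundle then forces the line to be round. This is the step that fails for $n=1$. Lines near a round line are admissible, so roundness spreads to every line.

Section 2 attaches a two-sphere to each point of $L(M)$ and uses these spheres to determine the K\"ahler class and, given a Killing field, the complex structure. Section 3 bounds the width of admissible spheres, and section 4 contains the rigidity arguments.

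Main Theorem \ref{MT2} is Theorem \ref{t:width} of section 4.3. Main Theorem \ref{MT1} is obtained by combining it with Proposition \ref{p:vol} and Theorem \ref{t:cx} of sections 2.3 and 2.4. Main Theorem \ref{MT3} consists of Theorems \ref{t:area} and \ref{t:zoll} of sections 4.1 and 4.3.

\section{The Space of Oriented Geodesics of a K\"ahler Zoll Manifold}

Throughout, $(M,g,J)$ is a closed connected K\"ahler manifold of complex dimension $n\ge1$. Its K\"ahler form satisfies $\omega(v,Jv)=|v|^2$. The sectional curvature of an orthonormal pair is $K(v,z)=\langle R(z,v)v,z\rangle$. We write $\phi_t$ for the geodesic flow on $SM$ and $\gamma_v$ for the geodesic with initial velocity $v$.

\subsection{Sweepouts}

Let $\Lambda=\Lambda M$ be the Hilbert manifold of $H^1$ loops $c:\R/\Z\to M$, with energy $E(c)=\int_0^1|\dot c|^2dt$. The critical points of $E$ are the constant loops and the closed geodesics. The energy satisfies the Palais--Smale condition, and its negative gradient flow commutes with the isometries of $M$ and of $\R/\Z$. We refer to \cite{Kl} for these facts and for Morse theory on $\Lambda$.

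A {\it sweepout} is a continuous path $s\mapsto c_s$ in $\Lambda$, defined on a compact interval, whose end points are constant loops. It defines a map $S^2\to M$, and we call it {\it essential} if $[\omega]$ is non-zero on this sphere. When essential sweepouts exist, the {\it width} is
\[
w(M)=\inf\,\max_s\sqrt{E(c_s)},
\]
the infimum being taken over all of them. By the min-max theorem of Birkhoff and Lyusternik--Fet, $w(M)$ is positive and is the length of a closed geodesic. We need two standard observations.

\begin{Lem}\label{l:opt}
An essential sweepout with $E(c_s)\le w(M)^2$ for all $s$ contains a closed geodesic of length $w(M)$.
\end{Lem}

\pf
Otherwise the negative gradient flow, applied for time one, moves every $c_s$ to a loop of energy less than $w(M)^2$. By compactness this contradicts the definition of $w(M)$.
\qed

\begin{Lem}\label{l:poly}
Let $(s,t)\mapsto c_s(t)$ be a continuous family of rectifiable loops which begins and ends with a constant loop. Suppose that $\len(c_s|_{[0,t]})$ is continuous in $(s,t)$. Then there is a sweepout $\hat c_s$ in the same homotopy class with $E(\hat c_s)\le\len(c_s)^2$. For each $s$ at which equality holds, $c_s$ is a monotone reparametrization of $\hat c_s$.
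\end{Lem}

\pf
Let $\bar c_s$ be the constant speed reparametrization of $c_s$. By the hypothesis on lengths, $\bar c_s(t)$ is continuous in $(s,t)$, and interpolating the parameters gives a homotopy between the two families. Choose $N$ so large that $\len(c_s)/N$ is less than half the injectivity radius for all $s$. Let $\hat c_s$ be the geodesic polygon with $\hat c_s(j/N)=\bar c_s(j/N)$. This is a sweepout homotopic to $\bar c_s$. Each side has length at most $\len(c_s)/N$, which gives the inequality. In the case of equality each of the $N$ arcs of $\bar c_s$ is minimizing, so $\bar c_s=\hat c_s$.
\qed

\subsection{The sphere attached to a geodesic}

For the rest of section 2 we assume that $M$ is Zoll, and we scale the metric so that the geodesics have length $\pi$.

\begin{Lem}\label{l:top}
$M$ is simply connected and $H^*(M;\Z)=\Z[u]/(u^{n+1})$, where $u$ is a positive multiple of $[\omega]$.
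\end{Lem}

\pf
We use the Bott--Samelson theorem in the form given in \cite{FLS}: if the geodesic flow of a closed manifold of dimension at least two is periodic, then the fundamental group is finite and the universal cover has the integral cohomology ring of a compact rank one symmetric space. Here the cover is K\"ahler, so its ring is that of $\CP^n$. A deck transformation preserves the K\"ahler class. It therefore has Lefschetz number $n+1$, has a fixed point, and is the identity (compare \cite{LX}).
\qed

The index form of a closed unit speed geodesic $\gamma$ of length $\pi$ is defined on $\pi$-periodic $H^1$ vector fields along $\gamma$ by
\[
I(Z,Z)=\int_0^\pi\big(|Z'|^2-\langle R(Z,\dot\gamma)\dot\gamma,Z\rangle\big)\,dt .
\]

\begin{Lem}\label{l:index}
The closed geodesics of length $k\pi$ form a non-degenerate critical manifold of $E$, diffeomorphic to $SM$, of index $1+2n(k-1)$.
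\end{Lem}

\pf
Since $\phi_\pi$ is the identity, every normal Jacobi field is $\pi$-periodic. The nullity is therefore $4n-1=\dim SM$, so the critical manifold is non-degenerate and its index is constant. Every periodic field is the sum of a periodic Jacobi field and a field vanishing at $t=0$. Hence the index equals the index with fixed end points. By the Morse index theorem it is $k\lambda+(k-1)(2n-1)$, where $\lambda$ is the number of conjugate points in $(0,\pi)$, counted with multiplicity.

Suppose that $\lambda=0$. Then $\exp_p$ is a local diffeomorphism on the open ball of radius $\pi$. Since $\exp_p(tv)=\exp_p((t-\pi)v)$ for unit vectors $v$, it extends to a local homeomorphism from the one-point compactification of this ball to $M$. This is a connected covering in which $p$ has at least two preimages, contrary to Lemma \ref{l:top}.

If $\lambda\ge2$, Morse theory shows that $\pi_1(M)\to\pi_1(\Lambda)$ is onto. This is impossible, because $\pi_1(\Lambda)\cong\pi_2(M)\cong\Z$. Thus $\lambda=1$.
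\qed

\begin{Prop}\label{p:sphere}
There is a continuous map $SM\times[-1,1]\to\Lambda$, $(v,s)\mapsto c_{v,s}$, with the following properties.
\begin{enumerate}
\item[i)] For each $v$ the path $s\mapsto c_{v,s}$ is a sweepout on which $u$ takes the value $1$. Moreover $c_{v,0}(t)=\gamma_v(\pi t)$, and $E(c_{v,s})<\pi^2$ for $s\ne0$.
\item[ii)] $c_{\phi_{\pi\tau}v,\,s}(t)=c_{v,s}(t+\tau)$ and $c_{-v,s}(t)=c_{v,-s}(-t)$.
\item[iii)] The map is equivariant under the identity component of the isometry group.
\end{enumerate}
\end{Prop}

\pf
By Lemma \ref{l:index}, the Jacobi operator of $c_{v,0}$ has exactly one negative eigenvalue. Let $\pm\psi$ be the corresponding eigenfields of $L^2$ norm one. For each sign we join $c_{v,0}$ to a constant loop in three steps. First follow $\exp(\pm\varepsilon\psi)$ for $0\le\varepsilon\le\varepsilon_0$, which lowers the energy. Next follow the negative gradient flow for a time $t_0$. There is no critical value in $(0,\pi^2)$, so this makes the energy as small as we wish. Finally contract the loop along geodesics to its Riemannian centre of mass. By compactness, $\varepsilon_0$ and $t_0$ can be taken independent of $v$. The two paths together form a sweepout.

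Up to homotopy, the sublevel set $\{E\le2\pi^2\}$ is obtained from $M$ by attaching an interval bundle over $SM$, and our sweepouts are the fibres. As $M$ is simply connected and $SM$ is connected, any one fibre generates the fundamental group of this sublevel set. The remaining critical manifolds have index at least three, so this fibre generates $\pi_1(\Lambda)\cong H_2(M;\Z)$. Hence $u$ takes the value $\pm1$ on the sweepout, and we choose its direction so that the value is $1$. This choice depends continuously on $v$.

Each step of the construction commutes with the isometries of $M$ and of $\R/\Z$. Since $(s,t)\mapsto(-s,-t)$ preserves orientation, ii) and iii) follow.
\qed

The end points $c_{v,\pm1}$ define two maps
\[
p_\pm:L(M)\to M,
\]
which are exchanged when the orientation of geodesics is reversed. Let $P\to L(M)$ be the two-sphere bundle obtained from $SM\times[-1,1]$ by collapsing each orbit of the flow at $s=\pm1$. The formula $F(v,s)=c_{v,s}(0)$ defines a map $F:P\to M$. On each fibre it is the sphere of Proposition \ref{p:sphere}, on the two polar sections it is $p_\pm$, and on the equator bundle $SM$ it is the projection to $M$.

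\subsection{The K\"ahler class}

Weinstein \cite{W} expressed the volume of a Zoll manifold through the cohomology of $L(M)$. For the evaluation of his integer in the complex projective case see Yang \cite{Y}, and also \cite{Wi,Au}. We claim no novelty for the next result, but we shall use a formula from its proof.

\begin{Prop}\label{p:vol}
We have $w(M)=\pi$, $\Vol(M)=\pi^n/n!$ and $[\omega]=\pi u$.
\end{Prop}

\pf
The width is at least $\pi$ because it is the length of a closed geodesic, and it is at most $\pi$ by Proposition \ref{p:sphere}.

Write $L=L(M)$, and let $e$ be the Euler class of $SM\to L$. The canonical contact form $\theta$ on $SM$ is a connection form whose integral over a fibre is $\pi$. So $d\theta$ descends to a symplectic form $\Omega$ on $L$ with $[\Omega]=\pm\pi e$. Put $x=p_+^*u$ and $y=p_-^*u$. Both classes pull back to $u$ on $SM$. Since $F^*u$ has degree one on the fibres of $P$, its restrictions to the two polar sections differ by the Euler class, that is, $x-y=\pm e$.

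The Gysin sequence of $SM\to M$ shows that $H^j(M;\Z)\to H^j(SM;\Z)$ is onto for $j\le2n$. By induction on $j$, the Gysin sequence of $SM\to L$ then shows that $H^j(L;\Z)$ is spanned by monomials in $x$ and $y$ for $j\le2n$.

Reversal of geodesics exchanges $x$ and $y$. It also sends $\Omega$ to $-\Omega$, and so reverses the orientation of the $(4n-2)$-manifold $L$. Therefore
\begin{equation}\label{N}
\int_Lx^ny^{n-1}=-\int_Lx^{n-1}y^n=:N .
\end{equation}
All other monomials of degree $2n-1$ vanish, since $x^{n+1}=y^{n+1}=0$. So the cup product pairing of $H^{2n}(L;\Z)$ with $H^{2n-2}(L;\Z)$ takes values in $N\Z$. This pairing is perfect modulo torsion, and it is non-zero because $e^{2n-1}\neq0$. Hence $N=\pm1$, and
\[
\Big|\int_Le^{2n-1}\Big|=\Big|\int_L(x-y)^{2n-1}\Big|=\binom{2n}{n}.
\]
Up to sign, $\theta\wedge(d\theta)^{2n-1}$ is $(2n-1)!$ times the Liouville measure. Thus
\[
(2n-1)!\;\frac{2\pi^n}{(n-1)!}\;\Vol(M)=\pi^{2n}\binom{2n}{n},
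\]
which gives $\Vol(M)=\pi^n/n!$. As $\Vol(M)=\int_M\omega^n/n!$, we get $[\omega]=\pi u$.
\qed

\subsection{The complex structure in the presence of a Killing field}

Suppose now that $M$ has a non-zero Killing field. The isometry group then contains a circle $T$. Since $M$ is compact K\"ahler and simply connected, $T$ acts holomorphically and has a moment map.

Let $F_0,\dots,F_m$ be the components of the fixed set, of complex dimensions $n_0,\dots,n_m$. Choose a lift $\tilde u\in H^2_T(M;\Z)$ of $u$, and write its restriction to a point of $F_i$ as $a_it$, where $t$ generates $H^2(BT;\Z)$. The value of the moment map on $F_i$ is an affine function of $a_i$, and its minimum and maximum sets are connected. We may therefore assume that $a_0<a_m$ and $a_0<a_i<a_m$ for $0<i<m$.

\begin{Lem}\label{l:iso}
Let $k\ge1$ and suppose that $a_i\ne a_j$. Then $F_i$ and $F_j$ lie in the same component of the fixed set of $\Z_k\subset T$ if and only if $k$ divides $a_i-a_j$.
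\end{Lem}

\pf
The restriction of $\tilde u$ to $H^2(B\Z_k;\Z)$ is locally constant on the fixed set of $\Z_k$, so the condition is necessary.

For the converse, consider the equivariant map $p=(p_+,p_-):L\to M\times M$ and the push-forward $p_!(1)\in H^2_T(M\times M;\Q)$. By (\ref{N}),
\[
p_!(1)=\pm(\tilde u_1-\tilde u_2)+bt
\]
for some $b\in\Q$, where $\tilde u_1,\tilde u_2$ come from the two factors. Reversal of geodesics commutes with $T$, reverses the orientation of $L$, and covers the exchange of the factors, which preserves orientation. Hence $b=0$.

The restriction of $p_!(1)$ to a point of $F_i\times F_j$ is therefore $\pm(a_i-a_j)t\ne0$. By the localization theorem, the class $1\in H_T^*(L;\Q)$ becomes a push-forward from the fixed set $L^T$ once $t$ is inverted. It follows that some $\gamma\in L^T$ has $p(\gamma)\in F_i\times F_j$.

The circle $T$ rotates the sphere $P_\gamma$ about its poles with some weight $q$. The map $F:P_\gamma\to M$ is equivariant and $F^*u$ has degree one, so $a_i-a_j=\pm q$. If $k$ divides $q$, then $F(P_\gamma)$ is a connected set which meets $F_i$ and $F_j$ and is fixed pointwise by $\Z_k$.
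\qed

\begin{Th}\label{t:cx}
A K\"ahler Zoll manifold with a non-zero Killing field is biholomorphic to $\CP^n$.
\end{Th}

\pf
A component $B$ of the fixed set of a subgroup of $T$ is a totally geodesic complex submanifold. So it is a point or a K\"ahler Zoll manifold, and $\chi(B)=\dim_{\mathbb C}B+1$ by Lemma \ref{l:top}. In particular $\sum_i(n_i+1)=\chi(M)=n+1$.

Let $q_1,\dots,q_{n-n_0}$ be the weights of $T$ on the normal bundle of $F_0$. For $k\geq1$, let $B$ be the component of the fixed set of $\Z_k$ containing $F_0$. Its dimension is $n_0+\#\{j:k\mid q_j\}$. From $\chi(B)=\chi(B^T)$ and Lemma \ref{l:iso} we obtain
\[
\#\{j:\,k\mid q_j\}=\sum_{i>0,\ k\,\mid\,a_i-a_0}(n_i+1).
\]
Descending induction on $k$ shows that the $|q_j|$ are exactly the numbers $a_i-a_0$, $i>0$, with multiplicities $n_i+1$. In the same way, the absolute values of the normal weights at $F_m$ are the numbers $a_m-a_i$, $i<m$, with multiplicities $n_i+1$.

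The normal weights at $F_0$ all have one sign and those at $F_m$ have the other. So the sums of the weights at $F_0$ and at $F_m$ differ by
\[
\pm\sum_i(n_i+1)\big((a_i-a_0)+(a_m-a_i)\big)=\pm(n+1)(a_m-a_0).
\]
If $c_1(M)=ru$, then the equivariant first Chern class is $r\tilde u$ plus a multiple of $t$, and the same difference equals $r(a_m-a_0)$. Thus $r=\pm(n+1)$. A manifold with ample canonical bundle has no non-zero holomorphic vector field, so $r=n+1$. By the theorem of Kobayashi and Ochiai \cite{KO}, a compact complex $n$-manifold whose first Chern class is $n+1$ times that of an ample line bundle is $\CP^n$.
\qed

\section{The Width of Admissible Two-Spheres}

In this section $\Sigma$ is a Riemannian two-sphere of area $\pi$. When $\Sigma$ lies in a larger manifold, its closed geodesics need not be geodesics of that manifold, but its sweepouts remain sweepouts. This is why we need a bound for the width rather than for $\ell_{\min}$.

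\subsection{Spheres of revolution}

The following strengthens the systolic inequality of \cite{ABHS2} for Riemannian spheres of revolution.

\begin{Prop}\label{p:rev}
If $\Sigma$ has a non-zero Killing field, then $w(\Sigma)\le\pi$. If equality holds, then $\Sigma$ is Zoll.
\end{Prop}

\pf
The metric has the form $d\rho^2+r(\rho)^2d\vartheta^2$, where $0\le\rho\le D$ and $\vartheta\in\R/2\pi\Z$. The area condition reads $\int_0^Dr\,d\rho=1/2$. For $\kappa>0$ put
\[
G(\kappa)=2\int_{\{r>\kappa\}}\sqrt{1-\kappa^2/r^2}\;d\rho .
\]
This function is continuous and non-negative, and Fubini's theorem gives
\begin{equation}\label{intG}
\int_0^\infty G(\kappa)\,d\kappa=\frac\pi2\int_0^Dr\,d\rho=\frac\pi4=\int_0^{1/2}(\pi-2\pi\kappa)\,d\kappa .
\end{equation}

Let $\kappa>0$ be a regular value of $r$. We construct a sweepout which shows that
\begin{equation}\label{wG}
w(\Sigma)\le2\pi\kappa+G(\kappa).
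\end{equation}
The region $\{r\le\kappa\}$ is swept out by parallels, which have length at most $2\pi\kappa$. The set $\{r>\kappa\}$ consists of finitely many intervals. Let $(\alpha,\beta)$ be one of them. Since $r'\neq0$ at its end points, the function
\[
\rho\mapsto\int_\alpha^\rho\frac{\kappa\,d\rho}{r\sqrt{r^2-\kappa^2}}
\]
maps $[\alpha,\beta]$ onto a bounded interval $[0,\Theta]$. Let $\sigma$ be its inverse, extended to $\R$ by the constants $\alpha$ and $\beta$. Then $\sigma$ is of class $C^1$ and $\sigma'=r\sqrt{r^2-\kappa^2}/\kappa$, where $r=r(\sigma)$. Consequently
\begin{equation}\label{speed}
\sqrt{\sigma'^2+r^2}=\frac{r^2}{\kappa}=\kappa+\sigma'\sqrt{1-\kappa^2/r^2}.
\end{equation}
For $0\le\tau\le\Theta+\pi$ consider the loop given in the coordinates $(\rho,\vartheta)$ by
\[
c_\tau(\vartheta)=\big(\sigma(\tau-|\vartheta|),\,\vartheta\big),\qquad-\pi\le\vartheta\le\pi .
\]
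These loops join the parallel $\rho=\alpha$ to the parallel $\rho=\beta$. By (\ref{speed}),
\begin{equation}\label{lenc}
\len(c_\tau)=2\pi\kappa+2\int_{\sigma(\tau-\pi)}^{\sigma(\tau)}\sqrt{1-\kappa^2/r^2}\;d\rho\le2\pi\kappa+G(\kappa).
\end{equation}
Doing this for every interval gives a family of loops running from one pole to the other. Linear interpolation in $\rho$ deforms it to the family of all parallels, so it has degree $\pm1$. Lemma \ref{l:poly} now gives (\ref{wG}).

Suppose that $w(\Sigma)\ge\pi$. By (\ref{wG}), Sard's theorem and continuity, $G(\kappa)\ge\pi-2\pi\kappa$ for all $\kappa>0$. Comparing with (\ref{intG}), we find that $G(\kappa)=\pi-2\pi\kappa$ for $\kappa\le1/2$ and $G(\kappa)=0$ for $\kappa\ge1/2$. Therefore $w(\Sigma)=\pi$ and $r\le1/2$. This proves the inequality.

We continue with this case. Let $\kappa\in(0,1/2)$ be a regular value. By Lemmas \ref{l:opt} and \ref{l:poly}, one loop of the family is, after reparametrization, a closed geodesic $\gamma$ of length $\pi$. The parallels in the family are too short, so $\gamma$ is a loop $c_\tau$ with equality in (\ref{lenc}). It follows that $\{r\ge\kappa\}$ is the single interval $[\alpha,\beta]$, and that $\gamma$ runs from $\rho=\alpha$ to $\rho=\beta$ and back. By (\ref{speed}), its Clairaut integral $r^2\dot\vartheta$ at unit speed equals $\kappa$.

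Hence every unit vector with Clairaut integral $\pm\kappa$ is carried by a rotation or a reflection of $\Sigma$ to a velocity vector of $\gamma$. Since $r\le1/2$, the vectors obtained as $\kappa$ varies are dense in $S\Sigma$. So $\phi_\pi$ is the identity. By the theorem of Gromoll and Grove \cite{GG}, a metric on $S^2$ all of whose geodesics are closed is Zoll.
\qed

\subsection{Pinched spheres}

Suppose that $\Sigma$ satisfies (\ref{pinch}). The main theorem of \cite{ABHS1} then states that
\[
\ell_{\min}^2\le\pi\,\mathrm{Area}(\Sigma),
\]
with equality if and only if $\Sigma$ is Zoll. Moreover $w(\Sigma)=\ell_{\min}$, by work of Calabi and Cao \cite{CC}. We recall one way to see this.

A shortest closed geodesic $\gamma$ on a positively curved sphere is simple \cite{CC}, and the nearby parallel curves on either side of it are shorter. Let them evolve by the curve shortening flow. They remain disjoint from $\gamma$. By Grayson's theorem \cite{Gr}, each of them either shrinks to a point or subconverges to a closed geodesic, and the second case is excluded by the choice of $\gamma$. Once a curve lies in a small convex ball disjoint from $\gamma$, contract it radially. We obtain a family of degree $\pm1$ whose longest loop is $\gamma$, and Lemma \ref{l:poly} gives $w(\Sigma)\le\ell_{\min}$. The opposite inequality holds because $w(\Sigma)$ is the length of a closed geodesic.

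By Proposition \ref{p:vol} with $n=1$, the geodesics of a Zoll sphere of area $\pi$ have length $\pi$. Together with Proposition \ref{p:rev}, this proves the following.

\begin{Th}\label{t:sphere}
An admissible two-sphere of area $\pi$ has width at most $\pi$. If its width is $\pi$, then it is Zoll and its geodesics have length $\pi$.
\end{Th}

\section{Rigidity of the Fubini--Study Metric}

From now on K\"ahler metrics on $\CP^n$ are scaled so that lines have area $\pi$. For a Zoll metric this is the normalization of section 2, by Proposition \ref{p:vol}. By the $\partial\bar\partial$-lemma, the hyperplane bundle $\cO(1)$ has a Hermitian metric whose Chern connection $\nabla$ has curvature $-2i\omega$. The holonomy of $\nabla$ around the boundary of a disc $\Delta$ is $\exp(2i\int_\Delta\omega)$.

In sections 4.1 and 4.2 we average an inequality along closed geodesics with respect to the Liouville measure. This device is familiar from Green's theorem on wiedersehen surfaces and from eigenvalue estimates on Zoll manifolds; see \cite{Be}. In the K\"ahler setting the averages are determined by cohomology, and they turn out to be zero.

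\subsection{The area enclosed by a geodesic}

\begin{Prop}\label{p:hol}
Let $g$ be a K\"ahler metric on $\CP^n$, $n\ge1$, whose geodesics are all $\pi$-periodic. Suppose that the holonomy of $\cO(1)$ along each geodesic loop $\gamma_v|_{[0,\pi]}$ is $-1$. Then $g$ has constant holomorphic sectional curvature $4$.
\end{Prop}

\pf
Let $f$ be a holomorphic section of $\cO(1)$, so that $\nabla_{Jv}f=i\nabla_vf$. The curvature identity
\begin{equation}\label{curv}
\nabla^2_{v,z}f-\nabla^2_{z,v}f=-2i\,\omega(v,z)f
\end{equation}
with $z=Jv$ gives $\nabla^2_{v,v}f+\nabla^2_{Jv,Jv}f=-2|v|^2f$. Hence $\nabla^*\nabla f=2nf$, and integration by parts yields
\begin{equation}\label{avg}
\int_{SM}\big(|\nabla_vf|^2-|f|^2\big)\,dv=0,
\end{equation}
where $M=\CP^n$ and $dv$ is the Liouville measure.

In a parallel frame along a geodesic, $f$ is a function with $f(t+\pi)=-f(t)$. Its Fourier series contains only odd frequencies, so
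\[
\int_0^\pi\big(|f'|^2-|f|^2\big)\,dt\ge0,
\]
with equality only if $f''=-f$. By (\ref{avg}) and the invariance of the Liouville measure, equality holds on every geodesic. Thus $\nabla^2_{v,v}f=-|v|^2f$ for all $v$. Together with (\ref{curv}), this says that the $\cO(1)$-valued one-form $\eta=\nabla f$ satisfies
\[
(\nabla_v\eta)(z)=-h(v,z)f,\qquad h=g+i\omega .
\]
The tensor $h$ is parallel, so the Ricci identity for $\eta$ reads
\[
-h(v_2,z)\,\eta(v_1)+h(v_1,z)\,\eta(v_2)=-2i\,\omega(v_1,v_2)\,\eta(z)-\eta\big(R(v_1,v_2)z\big).
\]
Take $v_1=Jv$ and $v_2=z=v$ for a unit vector $v$. Since $\eta(Jv)=i\eta(v)$, we obtain
\[
\eta\big(R(Jv,v)v-4Jv\big)=0 .
\]
At any point of $\CP^n$, the derivatives of the holomorphic sections of $\cO(1)$ vanishing there separate tangent vectors. Therefore $R(Jv,v)v=4Jv$.
\qed

\begin{Th}\label{t:area}
Let $g$ be a K\"ahler Zoll metric on $\CP^n$, $n\ge1$. If all oriented geodesics bound the same symplectic area modulo $\pi$, then $g$ is a Fubini--Study metric.
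\end{Th}

\pf
Let $A(\gamma)$ be the integral of $\omega$ over the half of the sphere of Proposition \ref{p:sphere} whose oriented boundary is $\gamma$. This is a continuous function on the connected manifold $L(\CP^n)$. It is constant modulo $\pi$, and hence constant. By part ii) of that proposition, the other half has area $A(\bar\gamma)$, where $\bar\gamma$ is the reversed geodesic. So $A(\gamma)+A(\bar\gamma)=\pi$, and $A=\pi/2$. The holonomy of $\cO(1)$ along every geodesic is therefore $-1$, and Proposition \ref{p:hol} applies.
\qed

\subsection{Totally geodesic linear subspaces}

Let $B\subset\CP^n$ be a linear subspace of dimension $k$, with $0<k<n$, which is totally geodesic for a K\"ahler metric $g$. Its normal bundle $\nu$ is parallel, and it is preserved by $R(\cdot,v)v$ for $v$ tangent to $B$. So the index form of a closed geodesic in $B$ splits into a tangential part and a normal part.

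\begin{Prop}\label{p:normal}
Suppose that all geodesics of $B$ are $\pi$-periodic, and that along each of them $I\ge0$ on $\pi$-periodic sections of $\nu$. Then $B$ has constant holomorphic sectional curvature $4$.
\end{Prop}

\pf
Put $d=n-k$. For $v\in SB$, let $\mu(v)$ be the real trace of $R(\cdot,v)v$ on $\nu$. The curvature $R^\nu$ of the complex bundle $\nu$ is the restriction of $R$. For a unit vector $z\in\nu$, the Bianchi identity gives
\begin{equation}\label{bis}
\langle iR^\nu(v,Jv)z,z\rangle=\langle R(v,Jv)Jz,z\rangle=K(v,z)+K(v,Jz).
\end{equation}
Hence $\mu(v)=\zeta(v,Jv)$, where $\zeta=i\,\mathrm{tr}_{\mathbb C}R^\nu$. This closed $(1,1)$-form represents $2\pi c_1(\nu)=2d\,[\omega]$, because $\nu\cong\cO(1)^{\oplus d}$. The mean value of $\mu$ on $SB$ is therefore
\[
\int_B\zeta\wedge\omega^{k-1}\Big/\int_B\omega^k=2d .
\]

Let $e_1,\dots,e_{2d}$ be a parallel orthonormal frame of $\nu$ along $\gamma_v|_{[0,\pi]}$. The fields $Z_j(t)=\sin t\;e_j(t)$ vanish at both ends, so they define periodic $H^1$ sections of $\nu$, whatever the holonomy may be. We have
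\[
\sum_jI(Z_j,Z_j)=\int_0^\pi\big(2d\cos^2t-\mu(\phi_tv)\sin^2t\big)\,dt .
\]
The right hand side is a continuous function of $v\in SB$ with mean value zero, and each term on the left is non-negative. So $I(Z_j,Z_j)=0$ for every $v$ and every $j$.

A null vector of a non-negative form lies in its kernel. Thus each $Z_j$ is a smooth periodic Jacobi field. The equation $Z_j'(\pi)=Z_j'(0)$ shows that the holonomy of $\nu$ along $\gamma_v$ is $-\mathrm{Id}$. The Jacobi equation shows that $R(z,v)v=z$ for all $z\in\nu$.

As $R^\nu$ has type $(1,1)$, it now follows from (\ref{bis}) that $R^\nu=-2i\omega\otimes\mathrm{Id}$. So $\nu\otimes\cO(-1)$ is flat, and its holonomy is trivial because $B$ is simply connected. The holonomy of $\cO(1)$ along each geodesic of $B$ is therefore $-1$, and Proposition \ref{p:hol} applies to $B$.
\qed

\subsection{From one line to all lines}

\begin{Prop}\label{p:line}
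Let $g$ be a K\"ahler metric on $\CP^n$, $n\ge2$, and let $\Sigma$ be an admissible line. Then $w(g)\le\pi$. If $w(g)=\pi$, then $\Sigma$ is totally geodesic and has constant curvature $4$.
\end{Prop}

\pf
An essential sweepout of $\Sigma$ is an essential sweepout of $\CP^n$. Theorem \ref{t:sphere} therefore gives $w(g)\le w(\Sigma)\le\pi$.

Suppose that $w(g)=\pi$. Then $\Sigma$ is Zoll, with geodesics of length $\pi$. Let $\gamma\in\Lambda\Sigma$ be one of them. Proposition \ref{p:sphere}, applied to $\Sigma$, provides an essential sweepout $c_s$ of $\Sigma$ with $c_0=\gamma$ and $E(c_s)<\pi^2$ for $s\ne0$. By Lemma \ref{l:opt}, applied to $\CP^n$, the loop $\gamma$ is a geodesic of $g$. As $\gamma$ is arbitrary, $\Sigma$ is totally geodesic.

We claim that $I\ge0$ on periodic sections of the normal bundle $\nu$ along $\gamma$. If not, there is a smooth such section $Z$ with $I(Z,Z)<0$. Extend it to a smooth family of normal vectors $Z(t,p)\in\nu_p$, for $t\in\R/\Z$ and $p\in\Sigma$, with $Z(t,\gamma(t))=Z(t)$. For $c\in\Lambda\Sigma$ put
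\[
c^\varepsilon(t)=\exp_{c(t)}\big(\varepsilon Z(t,c(t))\big).
\]
The function $E(c^\varepsilon)$ is smooth in $(\varepsilon,c)$. Its first $\varepsilon$-derivative at $\varepsilon=0$ vanishes for every $c\in\Lambda\Sigma$, because the covariant derivative of a section of $\nu$ along $c$ is again normal to $\Sigma$. Its second $\varepsilon$-derivative is negative at $(0,\gamma)$. So there are $\varepsilon_0>0$ and a neighbourhood $U$ of $\gamma$ in $\Lambda\Sigma$ such that
\[
E(c^\varepsilon)<E(c)\qquad\text{for }c\in U,\ 0<\varepsilon\le\varepsilon_0 .
\]
Choose a continuous function $\varepsilon(s)\in[0,\varepsilon_0]$ which is positive at $s=0$ and is supported in a small interval on which $c_s\in U$. Then $c_s^{\varepsilon(s)}$ is an essential sweepout of $\CP^n$ by loops of energy less than $\pi^2$. This contradicts $w(g)=\pi$ and proves the claim.

Since $n\ge2$, Proposition \ref{p:normal} applies with $B=\Sigma$.
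\qed

\begin{Th}\label{t:width}
Let $g$ be a K\"ahler metric on $\CP^n$, $n\ge2$, whose lines have area $\pi$.
\begin{enumerate}
\item[i)] If $g$ has a non-zero Killing field, then some line is admissible.
\item[ii)] If some line is admissible, then $w(g)\le\pi$, with equality if and only if $g$ is a Fubini--Study metric.
\end{enumerate}
\end{Th}

\pf
In case i) the isometry group contains a circle, which acts by projective transformations. In suitable homogeneous coordinates the action is diagonal, and two of the weights are different. The circle acts non-trivially on the corresponding coordinate line, which is therefore admissible.

The inequality in ii) is part of Proposition \ref{p:line}. A Fubini--Study metric is Zoll, so it has width $\pi$ by Proposition \ref{p:vol}.

Conversely, suppose that $w(g)=\pi$. In the Grassmannian of all lines, let $\mathcal G$ be the set of lines which are totally geodesic and have constant curvature $4$. This set is closed, and by Proposition \ref{p:line} it contains every admissible line. In particular it is not empty. Every line sufficiently close to a line of $\mathcal G$ satisfies (\ref{pinch}) and so belongs to $\mathcal G$. Thus $\mathcal G$ is also open, and it is the whole Grassmannian. Every tangent vector is tangent to a line, so $g$ has constant holomorphic sectional curvature $4$.
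\qed

After rescaling, this is Main Theorem \ref{MT2}. For Main Theorem \ref{MT1}, scale $M$ so that its geodesics have length $\pi$. By Theorem \ref{t:cx}, $M$ is biholomorphic to $\CP^n$. By Proposition \ref{p:vol}, its lines have area $\pi$ and its width is $\pi$. Theorem \ref{t:width} then shows that the metric is a Fubini--Study metric.

\begin{Th}\label{t:zoll}
A K\"ahler Zoll metric on $\CP^n$, $n\ge2$, is a Fubini--Study metric if it has one of the following:
\begin{enumerate}
\item[i)] an admissible line;
\item[ii)] a closed totally geodesic complex submanifold of dimension $k$ with $0<k<n$;
\item[iii)] a holomorphic isometry of order two.
\end{enumerate}
\end{Th}

\pf
Case i) follows from Proposition \ref{p:vol} and Theorem \ref{t:width}.

In case ii), let $B$ be a component of the submanifold. It is itself a K\"ahler Zoll manifold with geodesics of length $\pi$. By Proposition \ref{p:vol} its volume is $\pi^k/k!$, so it has degree one and is a linear subspace. By Lemma \ref{l:index}, a closed geodesic of length $\pi$ in $B$ has index one both in $B$ and in $\CP^n$. The normal part of its index form is therefore non-negative. By Proposition \ref{p:normal} the induced metric on $B$ is a Fubini--Study metric. The lines in $B$ are then round, and case i) applies.

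In case iii), the involution is induced by a diagonalizable linear map of $\mathbb C^{n+1}$ with exactly two eigenvalues. As $n\ge2$, one eigenspace has dimension at least two. Its projectivization is a component of the fixed set of an isometry, hence totally geodesic, and case ii) applies.
\qed

\begin{thebibliography}{99}

\bibitem{AB} A. Abbondandolo and G. Benedetti, {\it On the local systolic optimality of Zoll contact forms}, Geom. Funct. Anal. {\bf 33} (2023), 299--363.

\bibitem{ABHS1} A. Abbondandolo, B. Bramham, U. L. Hryniewicz and P. A. S. Salom\~ao, {\it A systolic inequality for geodesic flows on the two-sphere}, Math. Ann. {\bf 367} (2017), 701--753; arXiv:1410.7790.

\bibitem{ABHS2} A. Abbondandolo, B. Bramham, U. L. Hryniewicz and P. A. S. Salom\~ao, {\it Sharp systolic inequalities for Riemannian and Finsler spheres of revolution}, Trans. Amer. Math. Soc. {\bf 374} (2021), 1815--1845; arXiv:1808.06995.

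\bibitem{AGK} D. V. Alekseevsky, B. Guilfoyle and W. Klingenberg, {\it On the geometry of spaces of oriented geodesics}, Ann. Global Anal. Geom. {\bf 40} (2011), 389--409.

\bibitem{APB} J. C. \'Alvarez Paiva and F. Balacheff, {\it Contact geometry and isosystolic inequalities}, Geom. Funct. Anal. {\bf 24} (2014), 648--669.

\bibitem{Au} M. Audin, {\it Lagrangian skeletons, periodic geodesic flows and symplectic cuttings}, Manuscripta Math. {\bf 124} (2007), 533--550.

\bibitem{Be} A. L. Besse, {\it Manifolds all of whose geodesics are closed}, Ergebnisse der Mathematik {\bf 93}, Springer, 1978.

\bibitem{CC} E. Calabi and J. Cao, {\it Simple closed geodesics on convex surfaces}, J. Differential Geom. {\bf 36} (1992), 517--549.

\bibitem{FLS} U. Frauenfelder, C. Labrousse and F. Schlenk, {\it Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, J. Topol. Anal. {\bf 7} (2015), 407--451.

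\bibitem{Gr} M. A. Grayson, {\it Shortening embedded curves}, Ann. of Math. {\bf 129} (1989), 71--111.

\bibitem{GG} D. Gromoll and K. Grove, {\it On metrics on $S^2$ all of whose geodesics are closed}, Invent. Math. {\bf 65} (1981), 175--177.

\bibitem{Gua} D. Guajardo, {\it Oriented Zoll families of minimal hypersurfaces in $\mathbb{CP}^n$ and $\mathbb{HP}^n$}, arXiv:2610.25379.

\bibitem{Gu} V. Guillemin, {\it The Radon transform on Zoll surfaces}, Adv. Math. {\bf 22} (1976), 85--119.

\bibitem{Ki} K. Kiyohara, {\it Riemannian metrics with periodic geodesic flows on projective spaces}, Japan. J. Math. {\bf 13} (1987), 209--234.

\bibitem{Kl} W. Klingenberg, {\it Lectures on closed geodesics}, Grundlehren der mathematischen Wissenschaften {\bf 230}, Springer, 1978.

\bibitem{KO} S. Kobayashi and T. Ochiai, {\it Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. {\bf 13} (1973), 31--47.

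\bibitem{LM} C. LeBrun and L. J. Mason, {\it Zoll manifolds and complex surfaces}, J. Differential Geom. {\bf 61} (2002), 453--535.

\bibitem{LS} C. Li and K. Song, {\it Zoll manifolds of type $\mathbb{CP}^n$ with entire Grauert tubes}, arXiv:2501.15682.

\bibitem{LX} K. Liu and H. Xu, {\it A proof of the spectral rigidity for complex projective space}, arXiv:2611.03536.

\bibitem{OAI} OpenAI, {\it The metric Blaschke theorem}, preprint (2026), github.com/openai/math.

\bibitem{Ts} C. Tsukamoto, {\it Infinitesimal Blaschke conjectures on projective spaces}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 14} (1981), 339--356.

\bibitem{W} A. Weinstein, {\it On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. {\bf 9} (1974), 513--517.

\bibitem{Wi} B. Wilking, {\it Index parity of closed geodesics and rigidity of Hopf fibrations}, Invent. Math. {\bf 144} (2001), 281--295.

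\bibitem{Y} C. T. Yang, {\it Any Blaschke manifold of the homotopy type of $\CP^n$ has the right volume}, Pacific J. Math. {\bf 151} (1991), 379--394.

\bibitem{Z} O. Zoll, {\it \"Uber Fl\"achen mit Scharen geschlossener geod\"atischer Linien}, Math. Ann. {\bf 57} (1903), 108--133.

\end{thebibliography}

\end{document}
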